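\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Percolation in the non-ideal gas\\ without discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Pechersky and Yambartsev on the regions of percolation and of non-percolation of a continuous gas with a pair interaction, in the plane of the Poisson rate $\lambda$ and the inverse temperature $\beta$. The percolation theorem, which includes arbitrarily small rates, is obtained for every Gibbs measure, in every dimension $\nu\ge2$, and for a wider range of connection distances.

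Both theorems come from the Georgii--Nguyen--Zessin identity. Read in one direction, it bounds the number of paths of particles. Read in the other, it bounds the volume available for inserting a chain of particles. No lattice, enumeration of contours, branching process or coupling is used.
\end{abstract}

\section{Introduction}

Phase transitions of particle systems in the continuum are hard to establish. A change of behaviour that can be proved for ordinary pair potentials is the appearance of an infinite cluster, where two particles are joined if their distance is at most $\ell$. For the ideal gas this is the Boolean model, treated in the book \cite{MR}. For interactions of finite range, non-percolation at a small rate goes back to M\"urmann \cite{Mur}, with a second proof by Zessin \cite{Zes}.

Pechersky and Yambartsev \cite{PY} considered potentials that are non-negative up to a distance $d$ and non-positive beyond it, with a negative minimum and possibly an infinite range. They found two regions in the plane $(\lambda,\beta)$.

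\medskip

\textit{If there is a hard core, then for small $\lambda$ and $\beta<\beta^-_\ell(\lambda)$ the clusters are finite and have a finite mean size. The bound $\beta^-_\ell(\lambda)$ grows to infinity as $\lambda$ decreases to zero.}

\medskip

\textit{In dimension two, with $\ell>2\sqrt2\,d$, an infinite cluster exists at every rate if the temperature is low enough, and at every temperature if the rate is high enough.}

\medskip

They prove the first statement by coupling the gas with a branching process whose offspring interact. For the second they divide the plane into cells and insert a ``necklace'' of mutually attracting particles into a contour of empty cells. They then compare the number of inserted particles with the length of the contour, sum over contours, and relate the lattice contours to those of the Boolean model.

The simplest later treatment that we know is by Stucki \cite{St}. He deduces non-percolation from domination by a subcritical Poisson process. He proves percolation for $\ell>2d$ in all dimensions $\nu\ge2$ by counting loops of small cubes. That argument makes no use of the energy gained from the attraction, and so it requires a high rate. Jansen \cite{J} obtains low-temperature percolation in all dimensions $\nu\ge 2$ for potentials of finite range. There $\ell$ must be at least the range, and larger than $\sqrt{\nu+3}$ times a distance in the potential well. For hard discs without attraction, smaller connection distances are reached at high rates by Aristoff \cite{A} and Magazinov \cite{Mag}.

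Here we prove both statements of \cite{PY} in full, the second for $\ell>2d$ and $\nu\ge2$. The only probabilistic tool is the identity of Georgii, Nguyen and Zessin \cite{G,NZ}, whose short derivation we include. It equates a sum over $n$ particles of the gas with an integral over the positions of $n$ added particles. Bounding the integral gives non-percolation, by the usual count of paths.

The main simplification is in the percolation proof, where we bound the sum instead. We keep the necklaces of \cite{PY}, but we do not fix a contour. We estimate one random variable, the total volume $W_n$ of all necklaces of $n$ beads that can be inserted into the configuration. An inserted bead has no other particle within distance $d$. By a packing argument, no configuration contains more than exponentially many chains of such particles, and this bounds the mean of $W_n$. On the other hand, if all clusters are finite, then there are long curves far from all particles, and $W_n$ is large for infinitely many $n$. Cells are therefore not needed, and neither are the steps that pass between the lattice and the continuum.

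The model and the theorems are stated in Section~\ref{Mod}, and the proofs occupy Section~\ref{pro}. Section~\ref{ack} lists the ideas taken from earlier work.

\section{Model and Results}\label{Mod}

\subsubsection*{The configurations, the potential and the energy}

A \textit{configuration} is a locally finite set $\omega\subset\R^\nu$, and its points are \textit{particles}. We write $\omega_V=\omega\cap V$. The space of configurations carries the $\sigma$-algebra generated by the numbers $\#(\omega_V)$ for bounded Borel sets $V$. The closed ball of radius $r$ about $x$ is $B_r(x)$, and its volume is $\kappa r^\nu$.

The potential $\varphi$ is a function of the distance between two particles. As in \cite{PY}, we assume the following.
\begin{itemize}
\item For some $d>0$ and $f\in[0,d]$, the function $\varphi$ is continuous on $(f,\infty)$ and
\begin{equation}\label{sign}
\varphi=\infty\ \text{ on }[0,f],\qquad
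\varphi\ge0\ \text{ on }[f,d],\qquad
\varphi\le0\ \text{ on }(d,\infty).
\end{equation}
The case $f>0$ is that of a \textit{hard core}.
\item $\min\varphi=\varphi(a)=-M$ for some $M>0$ and some $a$. Necessarily $a>d$.
\item There are $g>d$ and a positive decreasing function $\psi$ with
\begin{equation}\label{tail}
\varphi\ge-\psi\ \text{ on }[g,\infty),\qquad
\int_g^\infty r^{\nu-1}\psi(r)\ed r<\infty .
\end{equation}
\end{itemize}

The energy of a tuple $\bx=(x_1,\dots,x_n)$ in the presence of $\omega$ is
\begin{equation}\label{H}
H(\bx\mid\omega)=\sum_{i<j}\varphi(|x_i-x_j|)
+\sum_i\sum_{y\in\omega}\varphi(|x_i-y|).
\end{equation}
Only finitely many terms are positive. The weight $e^{-\beta H}$ is the product of the factors $e^{-\beta\varphi}$, and it is zero if one of them is zero. At $\beta=0$ the factor $e^{-\beta\cdot\infty}$ may be taken to be $0$ or $1$; the proofs cover both conventions. In expressions such as $\omega\cup\bx$, a tuple stands for the set of its entries.

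\subsubsection*{The Gibbs measures}

Let $\lambda>0$ and $\beta\ge0$. A probability measure $P$ on configurations, with expectation $\E$, is a \textit{Gibbs measure} if the following holds for every bounded Borel set $V$. Given $\omega_{V^c}=\tau$, the law of $\omega_V$ has a density proportional to $e^{-\beta H(\omega_V\mid\tau)}$ with respect to the Poisson process of rate $\lambda$. That is, for measurable $F\ge0$,
\begin{equation}\label{DLR}
\E(F\mid\omega_{V^c}=\tau)=\frac1{Z_V(\tau)}\sum_{k\ge0}\frac{\lambda^k}{k!}
\int_{V^k}F(\by\cup\tau)\,e^{-\beta H(\by\mid\tau)}\ed\by ,
\end{equation}
where the normalizing constant $Z_V(\tau)$ is finite for almost all $\tau$. As in \cite{PY}, the existence of such a measure is assumed. Below, $P$ is any one of them. It need not be translation invariant.

\subsubsection*{The clusters}

Join two particles if their distance is at most $\ell$, that is, if the closed balls of radius $\ell/2$ about them meet. The components of this graph are the \textit{clusters}. For $u\in\R^\nu$, let $C(u)$ be the union of the clusters that meet $B_\ell(u)$. If $u$ is a particle, this is its cluster. We write $0\leadsto\infty$ if $C(0)$ is infinite. The \textit{percolation function} is
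\[
\theta_\ell(\beta,\lambda)=P(0\leadsto\infty).
\]

\subsubsection*{The result on non-percolation}

\begin{theorem}\label{t1}
Let $f>0$, $\nu\ge1$ and $\ell>0$. There is a constant $L\in[M,\infty)$, depending only on the potential and the dimension, with the following property. Put
\[
\lambda^-_\ell=\frac1{\kappa\ell^\nu},\qquad
\beta^-_\ell(\lambda)=\frac1L\ln\frac{\lambda^-_\ell}{\lambda},\qquad
A_-=\{(\lambda,\beta):\ \lambda<\lambda^-_\ell,\ \beta<\beta^-_\ell(\lambda)\}.
\]
If $(\lambda,\beta)\in A_-$, then almost surely all clusters are finite, so $\theta_\ell(\beta,\lambda)=0$. The mean cluster size is finite, both at a fixed point and at a typical particle. Namely, $q=\lambda\kappa\ell^\nu e^{\beta L}<1$, and for every $u\in\R^\nu$ and every bounded Borel set $V$,
\begin{equation}\label{mean}
\E\,\#C(u)\le\frac q{1-q},\qquad
\E\sum_{y\in\omega_V}\#C(y)\le\frac{\E\,\#(\omega_V)}{1-q}<\infty .
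\end{equation}
\end{theorem}

\subsubsection*{The result on percolation}

No hard core is needed here, and the position $a$ of the well may be much larger than $\ell$.

\begin{theorem}\label{t2}
Let $\nu\ge2$, $\ell>2d$ and $0<m<M$. There is $\lambda^+_\ell\in(0,\infty)$ with the following property. Put
\begin{gather*}
\beta^+_\ell(\lambda)=\frac1m\ln\frac{\lambda^+_\ell}{\lambda},\\
A_+=\{(\lambda,\beta):\ \lambda\le\lambda^+_\ell,\ \beta>\beta^+_\ell(\lambda)\}
\cup\{(\lambda,\beta):\ \lambda>\lambda^+_\ell,\ \beta\ge0\}.
\end{gather*}
If $(\lambda,\beta)\in A_+$, then almost surely there is an infinite cluster, and $\theta_\ell(\beta,\lambda)>0$.
\end{theorem}

The functions $\beta^\pm_\ell$ are positive and finite on $(0,\lambda^\pm_\ell)$ and increase to infinity as $\lambda\downarrow0$. Thus these statements contain Theorems 2.1 and 2.2 of \cite{PY}. Their Corollary 2.3 is contained in the next one.

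\begin{corollary}\label{cor}
Let $\nu\ge2$, $f>0$ and $\ell>2d$. Then both theorems hold, with $\lambda^-_\ell<\lambda^+_\ell$ and with $\beta^-_\ell<\beta^+_\ell$ on $(0,\lambda^-_\ell)$.
\end{corollary}

\section{Proofs}\label{pro}

Let $\omega^{(n)}$ be the set of ordered $n$-tuples of distinct particles of $\omega$. Both proofs rest on the following standard identity \cite{G,NZ}.

\begin{lemma}
For every $n\ge1$ and every measurable $h\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{\bx\in\omega^{(n)}}h(\bx,\omega\setminus\bx)
=\lambda^n\,\E\int_{(\R^\nu)^n}h(\bx,\omega)\,e^{-\beta H(\bx\mid\omega)}\ed\bx .
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $h$ vanishes unless $\bx\in V^n$, with $V$ bounded. Apply \eqref{DLR} to the sum on the left. In the term $k=n+j$ there are $(n+j)!/j!$ choices of $\bx$, all giving the same integral. Since $H(\bx\cup\by\mid\tau)=H(\bx\mid\by\cup\tau)+H(\by\mid\tau)$, the result is
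\[
\frac{\lambda^n}{Z_V(\tau)}\sum_{j\ge0}\frac{\lambda^j}{j!}\int_{V^j}
\Bigl[\int_{V^n}h(\bx,\by\cup\tau)\,e^{-\beta H(\bx\mid\by\cup\tau)}\ed\bx\Bigr]
e^{-\beta H(\by\mid\tau)}\ed\by .
\]
By \eqref{DLR} again, its average over $\tau$ is the right side of \eqref{GNZ}.
\end{proof}

\subsection{The proof of non-percolation}

The hard core limits the energy that one particle can gain. Replace $\psi$ by $\min(\psi,M)$ on $[g,\infty)$, and put $\psi=M$ on $(-\infty,g)$. Then $\psi$ is non-increasing and $\varphi\ge-\psi$ at all distances. Define
\[
L=\frac1{\kappa(f/2)^\nu}\int_{\R^\nu}\psi(|w|-f/2)\ed w .
\]
Clearly $L\ge M$, and $L<\infty$ by \eqref{tail}.

\begin{lemma}\label{stab}
For almost every $\omega$, we have $e^{-\beta H(\bx\mid\omega)}\le e^{\beta Ln}$ for all $n$ and all $\bx\in(\R^\nu)^n$.
\end{lemma}

\begin{proof}
The case $\beta=0$ is trivial. For $\beta>0$, by \eqref{DLR}, almost surely all distances in $\omega$ exceed $f$. The balls $B_{f/2}(y)$, $y\in\omega$, are then disjoint. For any point $x$ and any $w\in B_{f/2}(y)$,
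\[
-\varphi(|x-y|)\le\psi(|x-y|)\le\psi(|x-w|-f/2).
\]
Averaging over $w\in B_{f/2}(y)$ and summing over $y$ gives $H(x\mid\omega)\ge-L$. Now add $x_1,\dots,x_n$ one at a time. Either the hard core is violated at some step and $H(\bx\mid\omega)=\infty$, or this bound applies at every step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The condition $(\lambda,\beta)\in A_-$ says that $q<1$. Let $T_n(u)$ be the set of tuples $\bx$ with $|x_1-u|\le\ell$ and $|x_{i+1}-x_i|\le\ell$ for $i<n$. Its volume is $(\kappa\ell^\nu)^n$. Take for $h$ the indicator of $\bx\in T_n(u)$. Then \eqref{GNZ} and Lemma~\ref{stab} give
\[
\E\,\#\bigl(\omega^{(n)}\cap T_n(u)\bigr)\le q^n .
\]
Every particle of $C(u)$ is the last entry of such a tuple for some $n\ge1$. Summing over $n$ proves the first bound in \eqref{mean}. Every cluster lies in $C(u)$ for some $u\in{\mathbb Q}^\nu$, so almost surely all clusters are finite.

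For the second bound take $h(\bx,\omega)=\#\{y\in\omega_V:\ \bx\in T_n(y)\}$. The left side of \eqref{GNZ} is now the mean number of self-avoiding paths of $n$ steps that start at a particle in $V$. The right side is at most $q^n\,\E\,\#(\omega_V)$. Sum over $n\ge1$ and add the starting particles themselves. Finally, \eqref{GNZ} with $n=1$ and $h$ the indicator of $x_1\in V$ shows that $\E\,\#(\omega_V)\le\lambda e^{\beta L}|V|$.
\end{proof}

\subsection{The proof of percolation}

Choose $\varepsilon>0$ so small that
\begin{equation}\label{eps}
d+3\varepsilon\le\ell/2,\qquad d+2\varepsilon<a,\qquad
\varphi\le-m\ \text{ on }[a-2\varepsilon,a+2\varepsilon],
\end{equation}
and put
\begin{equation}\label{const}
v=\kappa\varepsilon^\nu,\qquad K=(1+4a/d)^\nu,\qquad \lambda^+_\ell=K/v .
\end{equation}
Then $(\lambda,\beta)\in A_+$ says that $\lambda v e^{\beta m}>K$.

Call $\bx=(x_1,\dots,x_n)$ a \textit{necklace for} $\omega$ if
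\begin{enumerate}
\item[(i)] each $x_i$ is at distance greater than $d$ from $\omega$ and from the other $x_j$;
\item[(ii)] $a-2\varepsilon\le|x_{i+1}-x_i|\le a+2\varepsilon$ for all $i<n$;
\item[(iii)] $|x_1|\le2an$.
\end{enumerate}
Let $W_n(\omega)$ be the Lebesgue measure of the set of these tuples in $(\R^\nu)^n$.

\subsubsection*{The upper bound for $W_n$}

\begin{lemma}\label{upper}
For all $n\ge1$ we have $\lambda^n e^{\beta m(n-1)}\,\E W_n\le n^\nu K^n$.
\end{lemma}

\begin{proof}
In \eqref{GNZ}, let $h(\bx,\omega)$ be the indicator that $\bx$ is a necklace for $\omega$. For a necklace, all terms of \eqref{H} are non-positive by (i) and \eqref{sign}. By (ii), $n-1$ of them are at most $-m$. So the right side of \eqref{GNZ} is at least $\lambda^n e^{\beta m(n-1)}\,\E W_n$.

On the left side, call a particle \textit{isolated} if no other particle is within distance $d$ of it. The balls of radius $d/2$ about the isolated particles are disjoint. Hence a ball of radius $r$ contains at most $(1+2r/d)^\nu$ isolated particles. If $\bx\in\omega^{(n)}$ is a necklace for $\omega\setminus\bx$, then by (i) every $x_i$ is isolated in $\omega$. There are at most $n^\nu K$ choices for $x_1\in B_{2an}(0)$, and then at most $K$ choices for each $x_{i+1}\in B_{2a}(x_i)$. Thus the sum on the left is at most $n^\nu K^n$ for every $\omega$.
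\end{proof}

\subsubsection*{The lower bound for $W_n$}

This bound is deterministic.

\begin{lemma}\label{lower}
If all clusters of $\omega$ are finite, then $W_n(\omega)\ge v^n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We work in the plane of the first two coordinates. The balls $B_{\ell/2}(y)$, $y\in\omega$, cut this plane in a locally finite family of closed discs. Add to the family the closed disc $D$ of an arbitrary radius $R>0$ about $0$, and let $S$ be the component of the union that contains $D$. Only finitely many balls meet $D$, and their clusters are finite. So $S$ is a connected union of finitely many discs, and its outer boundary $\Gamma$ is a closed curve.\footnote{Keep only the discs that are maximal under inclusion. If two of them meet, so do their boundary circles. The circles therefore form a finite connected plane graph, and $\Gamma$ is the boundary of its unbounded face. Every face of a finite connected plane graph is bounded by a closed walk \cite[Section 9.2]{BM}. The curve need not be simple.} Every point of $\Gamma$ is at distance at least $\ell/2$ from $\omega$, since otherwise it would be interior to $S$ in the plane.

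Let $p$ and $p'$ be the rightmost and the leftmost points of $S$ on the first axis. Both lie on $\Gamma$, so there is a path $\gamma$ in $\Gamma$ from $p$ to $p'$. Put $n=\lceil|p|/a\rceil$. Then
\[
n\ge R/a,\qquad |p|\le an,\qquad |p-p'|\ge|p|>a(n-1).
\]
Let $z_1=p$. For $i<n$, let $z_{i+1}$ be the \textit{last} point of $\gamma$ in $B_a(z_i)$. This ball lies in $B_{ai}(p)$, so it does not contain the endpoint $p'$. Hence $|z_{i+1}-z_i|=a$, the point $z_{i+1}$ comes after $z_i$ on $\gamma$, and the rest of $\gamma$ stays outside $B_a(z_i)$. In particular, $|z_j-z_i|\ge a$ whenever $j>i$.

Now take any points $x_i\in B_\varepsilon(z_i)\subset\R^\nu$, $i=1,\dots,n$. By \eqref{eps}, their mutual distances are at least $a-2\varepsilon>d$, and their distances from $\omega$ are at least $\ell/2-\varepsilon>d$. This is (i). Properties (ii) and (iii) follow from $|z_{i+1}-z_i|=a$ and $|z_1|\le an$. Hence $W_n(\omega)\ge v^n$. Since $n\ge R/a$ and $R$ is arbitrary, the lemma follows.
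\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $(\lambda,\beta)\in A_+$, Lemma~\ref{upper} gives
\[
\E\sum_{n\ge1}\frac{W_n}{v^n}\le
e^{\beta m}\sum_{n\ge1}n^\nu\Bigl(\frac{K}{\lambda v e^{\beta m}}\Bigr)^n<\infty .
\]
So $W_n/v^n\to0$ almost surely. By Lemma~\ref{lower}, there is almost surely an infinite cluster.

It remains to join the origin to it with positive probability. Suppose that $\theta_\ell(\beta,\lambda)=0$. Let $h(\bx,\omega)$ be the indicator that (i) holds and that $0\leadsto\infty$ in $\omega\cup\bx$. The left side of \eqref{GNZ} is then zero. Since (i) implies $H(\bx\mid\omega)\le0$, almost every $\omega$ satisfies
\begin{equation}\label{zero}
\int_{(\R^\nu)^n}h(\bx,\omega)\ed\bx=0\qquad\text{for all }n\ge1 .
\end{equation}
Fix such an $\omega$ in which $C(0)$ is finite and some particle $y$ lies in an infinite cluster. On the segment $[0,y]$ choose a maximal family $z_1,\dots,z_n$ of points whose distances from each other and from $\omega$ exceed $d+2\varepsilon$. Any points $x_i\in B_\varepsilon(z_i)$ satisfy (i). By maximality, the balls of radius $d+3\varepsilon\le\ell/2$ about the points of $\omega\cup\bx$ cover the segment, so $0\leadsto\infty$ in $\omega\cup\bx$. As $C(0)$ is finite in $\omega$, we have $n\ge1$. The integral in \eqref{zero} is then at least $v^n$, a contradiction.
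\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{const} we have $\varepsilon<\ell$ and $K>1$, so $\lambda^-_\ell<\lambda^+_\ell$. Together with $m<M\le L$, this gives $\beta^-_\ell(\lambda)<\beta^+_\ell(\lambda)$ for $\lambda<\lambda^-_\ell$.
\end{proof}

\section{Acknowledgements}\label{ack}

The idea of gaining energy by inserting a chain of attracting particles, and the word necklace, are due to Pechersky and Yambartsev \cite{PY}. The threshold $\ell>2d$ and the reduction to a plane section appear in Stucki \cite{St}. Outer boundaries of unions of discs serve as contours in Aristoff \cite{A}, where the centres are rounded to a lattice and the contours are counted.

For hard spheres and $n=1$, the use of \eqref{GNZ} in Lemma~\ref{upper} is the classical relation between density and free volume; see Widom \cite{W}. Integration by parts for Gibbs measures was applied to non-percolation by Zessin \cite{Zes}. The bound of Lemma~\ref{stab}, the selection of points by last exits, and the first-moment count of paths are standard devices. For the count of paths in general point processes, see \cite{BY}.

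\end{document}
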